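\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PO}{Player~$1$\xspace}
\newcommand{\PT}{Player~$2$\xspace}
\newcommand{\PLi}{Player~$i$\xspace}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\dn}[2]{\lfloor #1\mid #2\rfloor}
\newcommand{\up}[2]{\lceil #1\mid #2\rceil}
\newcommand{\mn}{{\triangledown}}
\newcommand{\mx}{{\vartriangle}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\halt}{\mathrm{halt}}
\newcommand{\Half}{\mathsf{Half}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\Conj}{\mathsf{And}}

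\begin{document}

\title[Determinacy of Tie-Breaking Mechanisms Is Undecidable]{Determinacy of Tie-Breaking Mechanisms in Discrete-Bidding Games Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bidding game, two players move a token on a graph, and an auction decides who makes each move. When bids are integers, ties cannot be ignored, and the mechanism that resolves them affects whether the game is \emph{determined}, that is, whether one of the players has a winning strategy. Aghajohari, Avni, and Henzinger asked under which conditions determinacy holds, and gave sufficient conditions and counterexamples. We settle the question for finite transducers that observe who won each bidding and whether it was tied. We first give an exact criterion: all games are determined iff, in every finite game, winning by a tie is no better than winning outright, and is worse by at most one coin. Our main result is that this property is undecidable, and in fact $\Pi^0_1$-complete, even for transducers that notice a tie only in the first round. Hence no effectively checkable family of sufficient conditions covers all the mechanisms that admit determinacy. In contrast, the problem is decidable when the total budget is fixed. It is also decidable, for all budgets at once, when determinacy is required on the larger class of graphs that mix bidding with turn-based moves.
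\end{abstract}

\maketitle

\section{Introduction}
Games on graphs are the standard model for the ongoing interaction between a reactive system and its environment, and a winning strategy in such a game is a correct implementation of the system~\cite{PR89}. Two players move a token along the edges of a graph, and the resulting infinite path decides the winner. In a \emph{bidding game}~\cite{LLPU96,LLPSU99}, each move is sold in an auction. Under the \emph{Richman} rule, both players submit sealed bids from their budgets, and the higher bid buys the move and is paid to the opponent. Infinite-duration bidding games were introduced in~\cite{AHC19}.

In \emph{discrete-bidding} games~\cite{DP10}, budgets and bids are numbers of coins. The rules must then include a \emph{tie-breaking mechanism}. Since bids are simultaneous, it is not clear that such a game is \emph{determined}, namely that one of the players has a pure winning strategy. Develin and Payne~\cite{DP10} proved determinacy of reachability games under a mechanism in which one player holds an advantage that he may spend on a tie.

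Aghajohari, Avni, and Henzinger~\cite{AAH21} made the mechanism itself the object of study, and asked which conditions guarantee determinacy. Their general model of a mechanism is a finite \emph{transducer}, which follows the play and names the player who wins the next tie. They proved that M\"uller games are determined whenever the transducer is \emph{un-aware of ties}, meaning that it is not told whether a bidding was tied. They also showed that this assumption cannot simply be dropped: the mechanism that awards ties to the players alternately does not admit determinacy.

Later work on discrete bidding studied threshold budgets under the advantage-based mechanism~\cite{AS25,AS25b} and games with more players~\cite{AM26}. Beyond bidding, Bordais, Bouyer, and Le~Roux~\cite{BBR21} proved that a concurrent game with a Borel objective is determined if each of its local interactions is determined under \emph{every} labeling of the outcomes by winners. This condition is not necessary for bidding games. An objective sees the token but not the budgets or the transducer, so only some labelings arise.

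\begin{exa}\label{ex:comp}
Suppose \PO wins ties in odd rounds. He also wins ties in even rounds, unless the preceding round was tied, in which case \PT is compensated by winning a tie in this round. The mechanism is aware of ties, and we will see that it admits determinacy.
\end{exa}

We study \emph{plain} transducers, which read one of three letters in each round: ``\PO bid higher'', ``\PT bid higher'', or ``tie''. A plain transducer can be used on every graph and with every budget. Alternating tie-breaking and Example~\ref{ex:comp} are plain. We say that a transducer \emph{admits determinacy} if all games that use it are determined, for all graphs, budgets, and Borel objectives.

Our first result is an exact criterion (Theorem~\ref{thm:crit}). Compare the two ways in which the favored player can win a bidding with a given bid: by a tie and outright. The transducer admits determinacy iff, in every finite game, the first is no better for him than the second, and is worse by at most one coin. Two inequalities of this kind were proved for the advantage-based mechanism in~\cite{DP10} and were used in~\cite{AAH21}. We show that for plain transducers they are both necessary and sufficient.

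Our main result is that \emph{no algorithm decides whether a given plain transducer admits determinacy} (Theorem~\ref{thm:main}). This holds even if the transducer is aware of ties in the first round only. Consequently, every effectively checkable sufficient condition misses some transducer that admits determinacy, and the number of coins needed to expose a failure of determinacy has no computable bound.

We describe the idea of the proof. Fix a finite game and list, for each state of the transducer, the budget that \PO needs in order to win. Each bidding transforms this vector by rounded averages, minima, and maxima. Along a path on which the token has no choice, a suitable transducer makes these vectors simulate a two-counter machine. The difficulty is that determinacy quantifies over all graphs, and a graph that branches can mix different vectors and fake a halting computation. We use rounding to exclude this. We construct two states whose thresholds never differ by more than three coins, and differ by exactly three only if a list of prescribed inequalities holds at one common vertex. The inequalities state that one step of the simulation was carried out faithfully and, recursively, that so were the earlier ones.

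Finally, we identify two decidable variants. The problem is decidable for a fixed total budget. More surprisingly, it is decidable for all budgets if we ask for determinacy on \emph{more} graphs, namely the generalized bidding games of~\cite{AHGKM26}, which also have turn-based vertices (Theorem~\ref{thm:mixed}).

\section{Preliminaries}
\subsection{Concurrent and turn-based games}
A \emph{concurrent arena} has finitely many positions, each with a \emph{color} and a finite non-empty set of actions for each player. In each turn the players choose actions simultaneously, and the pair of actions determines the next position. An \emph{objective} is a set of infinite sequences of colors, and a \emph{game} $\G$ is an arena with an objective. \PO wins a play if its sequence of colors is in the objective, and \PT wins otherwise. A \emph{strategy} maps each history of positions and actions to an action. It is \emph{winning} if it wins against every strategy of the opponent. The game is \emph{determined} at a position if one of the players has a winning strategy from it.

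As in~\cite{AAH21}, let $\G_i$ be the turn-based game in which \PLi reveals his action first in each turn. \PLi has a winning strategy in $\G$ iff he has one in $\G_i$.

\begin{thm}[\cite{Mar75}]\label{thm:martin}
Turn-based games with Borel objectives are determined.
\end{thm}

\subsection{Bidding games}
A \emph{plain transducer} $\M$ consists of a finite set $Q$ of states and, for each $s\in Q$, a \emph{favored} player $\Gamma(s)\in\{1,2\}$ and three states $s^1,s^2,s^=$. All transducers below are plain. The state $s$ is \emph{un-aware of ties} if $s^==s^{\Gamma(s)}$.

A \emph{bidding game} is given by a finite directed graph $\zug{V,E}$ in which every vertex has a successor, a total budget $N\in\mathbb N$, a transducer, and an objective $\alpha\subseteq V^\omega$. In a \emph{configuration} $\zug{v,B,s}$, the token is on $v$, the budgets of \PO and \PT are $B$ and $N-B$, and the transducer is in state $s$. Each player bids a non-negative integer that does not exceed his budget. If \PLi bids higher, he wins the bidding and the state becomes $s^i$. If the bids are equal, Player~$\Gamma(s)$ wins and the state becomes $s^=$. The winner pays his bid to the opponent and then, knowing both bids, moves the token to a successor of $v$. This is a concurrent game in which each configuration, and each intermediate position following it, is colored by the vertex of the token.

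\begin{defi}
A transducer \emph{admits determinacy} if every bidding game that uses it and has a Borel objective is determined at every configuration.
\end{defi}

A \emph{sink} is a vertex whose only successor is itself. We call a graph \emph{acyclic} if its only cycles are the loops on its sinks. The \emph{height} of a vertex is the length of a longest simple path from it to a sink. In an \emph{acyclic reachability game}, some sinks are \emph{targets}, and \PO wins iff the token reaches a target.

\section{A Framework for Characterizing Determinacy}
\subsection{From infinite to finite duration}
We start by showing that a failure of determinacy always has a finite witness.

\begin{lem}\label{lem:finite}
Suppose a bidding game with a Borel objective is not determined at some configuration. Then so is some acyclic reachability game with the same transducer and total budget.
\end{lem}
\begin{proof}
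Fix a configuration at which $\G$ is not determined. By Theorem~\ref{thm:martin}, \PO has a winning strategy $\sigma_1$ in $\G_2$, and \PT has a winning strategy $\sigma_2$ in $\G_1$. Let $K_i\subseteq V^\omega$ be the set of paths of plays consistent with $\sigma_i$. It is a continuous image of the set of branches of a finitely branching tree, so it is compact. Since $K_1\subseteq\alpha$ and $K_2\cap\alpha=\emptyset$, the two sets are disjoint. Hence, for some $n$, they have no common prefix of length $n$.

Unfold the graph to the tree of paths of length $n$, make the leaves sinks, and let the targets be the prefixes of paths in $K_1$. In this game, $\sigma_1$ still wins when \PT reveals his bids first, so \PT has no winning strategy. Likewise, $\sigma_2$ shows that \PO has none.
\end{proof}

\subsection{Threshold budgets}
For integers $p,q$ we define two \emph{gates}:
\[
\dn{p}{q}=\max\Big\{p,\Big\lfloor\frac{p+q}{2}\Big\rfloor\Big\},\qquad
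\up{p}{q}=\min\Big\{q,\Big\lceil\frac{p+q}{2}\Big\rceil\Big\}.
\]
Both are monotone, commute with adding an integer to both arguments, and take a value between their arguments. For $p\le q$ they are the two roundings of the average. They are dual: $\up{-q}{-p}=-\dn{p}{q}$.

\begin{defi}
A \emph{test} is an acyclic graph with an integer attached to each sink. For a vertex $v$ we define $T_v:Q\to\mathbb Z$ by induction on the height. If $v$ is a sink, $T_v$ is the attached constant. Otherwise, let $x_v(s)$ and $y_v(s)$ be the minimum and maximum of $T_u(s)$ over the successors $u$ of $v$, and let
\begin{equation}\label{eq:T}
T_v(s)=\begin{cases}
\dn{x_v(s^=)}{y_v(s^2)}&\text{if }\Gamma(s)=1,\\[2pt]
\up{x_v(s^1)}{y_v(s^=)}&\text{if }\Gamma(s)=2.
\end{cases}
\end{equation}
The vertex $v$ satisfies the \emph{tie condition} if for every state $s$,
\begin{align*}
T_v(s^1)\le T_v(s^=)\le T_v(s^1)+1&\quad\text{when }\Gamma(s)=1,\\
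T_v(s^2)-1\le T_v(s^=)\le T_v(s^2)&\quad\text{when }\Gamma(s)=2.
\end{align*}
\end{defi}

Intuitively, the integer at a sink is the budget with which \PO must arrive there, as in the frugal objectives of~\cite{AS25}. Equation~\eqref{eq:T} also holds at sinks. Adding a constant to all sinks \emph{shifts} all the vectors $T_v$ by that constant. We often use the fact that an inequality $T_u(s)\le T_u(s')+c$ that holds at all successors $u$ of $v$ also holds for $x_v$ and for $y_v$.

We view an acyclic reachability game with total budget $N$ as a test by attaching $0$ to the targets and $N+1$ to the other sinks. We call $T_v$ \emph{correct} if, for all $B$ and $s$, \PO has a winning strategy from $\zug{v,B,s}$ when $B\ge T_v(s)$, and \PT has one when $B<T_v(s)$. The vectors at sinks are correct.

\begin{lem}\label{lem:round}
Let $v$ be a non-sink in an acyclic reachability game. If every successor $u$ of $v$ satisfies the tie condition and $T_u$ is correct, then $T_v$ is correct.
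\end{lem}
\begin{proof}
Exchanging the players replaces $T$ by $N+1-T$, so we may assume $\Gamma(s)=1$. Let $a=x_v(s^1)$, $p=x_v(s^=)$, $q=y_v(s^2)$, and $t=\dn{p}{q}$. These numbers lie in $[0,N+1]$, and $a\le p\le a+1$.

Suppose $B\ge t$. \PO bids $t-p$, which is legal. If he wins the bidding, he keeps at least $p\ge a$ coins, which suffices at a suitable successor whether or not there was a tie. If he is outbid, he has at least $2t-p+1\ge q$ coins, which suffices at every successor.

Suppose $B<t$. \PT bids $b=\max\{0,B-p+1\}$. If $b\ge1$, then $t>p$, so $2t\le p+q$ and $B+b\le 2t-p-1<q\le N+1$. Thus the bid is legal, and if \PT wins the bidding, he wins the game from a suitable successor. If \PO ties, he is left with fewer than $p$ coins. If he bids higher, he is left with fewer than $p-1\le a$ coins. In both cases he loses from every successor.
\end{proof}

\subsection{The criterion}
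\begin{thm}\label{thm:crit}
The following are equivalent for a transducer $\M$.
\begin{enumerate}
\item $\M$ admits determinacy.
\item Every acyclic reachability game that uses $\M$ is determined at every configuration.
\item Every vertex of every test satisfies the tie condition.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:finite} shows that (1) and (2) are equivalent. Lemma~\ref{lem:round} and induction on the height show that (3) implies (2).

Suppose (3) fails. Take a vertex $u$ of least height that violates the tie condition, say at the state $s$, and keep only the vertices reachable from $u$. By duality, assume $\Gamma(s)=1$. Shift the test so that its sinks are non-negative. Let $a=T_u(s^1)$, $p=T_u(s^=)$, and $M=\max\{a,p\}$. Then $p\le M-1$ or $a\le M-2$. Choose $B>M$ so large that $c=2B+2-M$ exceeds all entries of $T_u$. Add a sink with the integer $c$, and a vertex $v$ whose successors are $u$ and this sink.

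We turn the test into a game. Choose $N=2^j-1$ larger than $2B+2$ and than all integers at sinks. Add vertices $[0],\dots,[2^j]$. The vertex $[0]$ is a target and $[2^j]$ is a sink that is not a target. If $0<i<2^j$ is an odd multiple of $2^l$, then $[i]$ has the successors $[i-2^l]$ and $[i+2^l]$. By~\eqref{eq:T}, the vector $T_{[i]}$ is constantly $i$, so $[i]$ satisfies the tie condition. Replace each original sink with integer $i$ by $[i]$. This does not change $T_u$, and by Lemma~\ref{lem:round}, both $T_u$ and $T_{[c]}$ are correct.

We claim that neither player has a winning strategy from $\zug{v,B,s}$. Let $\beta=B-M$.

Suppose \PO's first bid is $b$. If $b\le\beta$, then \PT bids $b+1$ and moves to $[c]$, where \PO has at most $B+\beta+1<c$ coins. If $b>\beta$, then \PT bids $b$ when $p=M$, and bids $0$ otherwise. \PO is left with fewer than $M$ coins, and loses from both successors.

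Suppose \PT's first bid is $b$. If $b\ge\beta+2$, then \PO bids $0$, obtains at least $c$ coins, and wins from both successors. Let $b\le\beta+1$. If $p\le M-1$, then \PO ties and moves to $u$ with at least $M-1\ge p$ coins. If $a\le M-2$, then he bids $b+1$ and moves to $u$ with at least $M-2\ge a$ coins. In both cases his bid is legal and he wins.
\end{proof}

\begin{exa}
In Example~\ref{ex:comp}, let $s$ be the state of the odd rounds. The states of the even rounds are un-aware of ties. Also, $T_v(s^1)$ and $T_v(s^=)$ are the lower and upper roundings of $(x_v(s)+y_v(s))/2$. So the transducer admits determinacy.

For alternating tie-breaking, name each state after its favored player. Then $T_v(1)=\dn{x_v(2)}{y_v(1)}$ and $T_v(2)=\up{x_v(2)}{y_v(1)}$. A vertex $u$ whose successors are sinks with the integers $0$ and $1$ has $T_u=(0,1)$. A vertex whose only successor is $u$ has the vector $(1,0)$, which violates the tie condition. This recovers the negative result of~\cite{AAH21}.
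\end{exa}

\section{Computing with Transducers That Are Un-aware of Ties}
In this section all states are un-aware of ties. We write $s=\dn{a}{b}$ for a state that favors \PO, moves to $a$ when \PO wins the bidding, and moves to $b$ when \PT wins. We write $s=\up{a}{b}$ for the state with the same transitions that favors \PT. By~\eqref{eq:T},
\[
T_v(\dn{a}{b})=\dn{x_v(a)}{y_v(b)},\qquad T_v(\up{a}{b})=\up{x_v(a)}{y_v(b)}.
\]
A finite system of such equations, which may be cyclic, defines a transducer. In a nested expression, each gate stands for a state. We call $T_v(s)$ the \emph{value} of $s$ at $v$.

A \emph{$k$-descendant} of $v$ is the endpoint of a walk of length $k$ from $v$. A \emph{corridor} is a walk in which every vertex but the last has exactly one successor. We picture the first vertex as lying above the last.

\subsection{Pairs of states}
A \emph{pair} is a tuple $p=(a,a')$ of states. Its \emph{margin} at $v$ is $T_v(a)-T_v(a')$, and it \emph{holds} at $v$ if the margin is positive. No pair holds at a sink. A pair is \emph{$c$-bounded} if its margin is at most $c$ at every vertex of every test.

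Our transducers contain the following states, where $i\in\{0,1,2\}$:
\[
g_0=g=\dn{g}{g},\qquad h_0=h=\up{h}{h},\qquad g_{i+1}=\up{g_i}{g_{i+1}},\qquad h_{i+1}=\dn{h_{i+1}}{h_i}.
\]
Thus \PO wins all ties from $g$, and \PT wins all ties from $h$.

\begin{lem}\label{lem:gh}
For every state $s$ and vertex $v$, we have $T_v(g)\le T_v(s)\le T_v(h)$. The pairs $(g_{i+1},g_i)$ and $(h_i,h_{i+1})$ are $1$-bounded.
\end{lem}
\begin{proof}
We use induction on the height, and omit the subscript $v$ from $x$ and $y$. Both gates, applied to arguments that are at least $x(g)$ and $y(g)$, give at least $\lfloor(x(g)+y(g))/2\rfloor=T_v(g)$. Next, $T_v(g_1)\le\lceil(x(g)+y(g)+1)/2\rceil=T_v(g)+1$. For $i\ge1$, we have $T_v(g_{i+1})\le\up{x(g_{i-1})+1}{y(g_i)+1}=T_v(g_i)+1$. The claims on $h$ are dual.
\end{proof}

For a state $a$, let $\mn a=\dn{a}{g}$ and $\mx a=\up{h}{a}$. By Lemma~\ref{lem:gh}, at a vertex with one successor both states copy the value of $a$ from that successor. For pairs $p=(a,a')$ and $q=(b,b')$, let
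\[
\Box p=(\mn a,\mx a'),\qquad \Half(p)=(\dn{g}{a},\up{g}{a'}),\qquad \up{p}{q}=(\up{a}{b},\up{a'}{b'}),
\]
and define $\dn{p}{q}$ likewise. In the last two expressions, a state $z$ stands for the pair $(z,z)$.

\begin{lem}\label{lem:pairs}
Let $v$ be a vertex of a test.
\begin{enumerate}
\item The margins of $\up{p}{q}$ and $\dn{p}{q}$ at $v$ are at most the largest margin of $p$ or $q$ at a successor of $v$.
\item If $\Box^kp$ holds at $v$, then its two values at $v$ are the minimum of $T_w(a)$ and the maximum of $T_w(a')$ over the $k$-descendants $w$ of $v$. In particular, at each such $w$ the margin of $p$ is at least the margin of $\Box^kp$ at $v$.
\item If $\Half^k(p)$ holds at $v$, then $p$ has margin at least $2^k$ at some $k$-descendant of $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds since gates are monotone and commute with shifts.

For (2), suppose first that $x(a)\le y(a')$. Since $y(g)\le y(a')$ and $x(a)\le x(h)$,
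\[
T_v(\mn a)\le\dn{x(a)}{y(a')}\le\up{x(a)}{y(a')}\le T_v(\mx a'),
\]
so $\Box p$ does not hold. Thus, if it holds, then $y(g)\le y(a')<x(a)\le x(h)$, and its values are $x(a)$ and $y(a')$. The claim follows by induction on $k$.

For (3), the margin of $\Half(p)$ at $v$ is $\lfloor(x(g)+y(a))/2\rfloor-\lceil(x(g)+y(a'))/2\rceil\le(y(a)-y(a'))/2$. This is at most half the margin of $p$ at a successor that attains $y(a)$. Now iterate.
\end{proof}

\subsection{Conjunction}
Lemma~\ref{lem:pairs} lets us express that one of two pairs holds at some successor, and that a pair holds at all successors. The key step is to express that several pairs hold at the \emph{same} descendant.

A \emph{probe} is a $3$-bounded pair. It is \emph{tight} at $v$ if its margin there is $3$. By Lemma~\ref{lem:pairs}(2), if $\Theta$ is a probe then so is $\Box\Theta$, and when $\Box\Theta$ is tight at $v$, the probe $\Theta$ is tight at all successors of $v$. For a probe $\Theta=(P,P')$ and a pair $p=(a,a')$, define
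\[
(R,R')=(\mn P,\ \dn{P'}{a'}),\qquad \Chk(\Theta,p)=(\up{\mn a}{R},\ \mx R').
\]

\begin{lem}\label{lem:check}
The pair $\Chk(\Theta,p)$ is a probe. If it is tight at $v$, then there is a $2$-descendant of $v$ at which $\Theta$ is tight and $p$ holds.
\end{lem}
\begin{proof}
The pairs $(g,a')$ and $(\mn a,h)$ are $0$-bounded. So by Lemma~\ref{lem:pairs}(1), both $(R,R')$ and $\Chk(\Theta,p)$ are probes.

Suppose $(R,R')$ is tight at a vertex $u$, with values $(\ell+3,\ell)$. We have
\[
\Big\lfloor\frac{x_u(P)+y_u(g)}2\Big\rfloor\le\Big\lfloor\frac{x_u(P')+3+y_u(a')}2\Big\rfloor\le\ell+2.
\]
So the maximum that defines $T_u(R)$ is attained by its first term, and $x_u(P)=\ell+3$. Then $\ell\le x_u(P')\le T_u(R')=\ell$. From $\dn{\ell}{y_u(a')}=\ell$ we obtain
\begin{equation}\label{eq:upper}
x_u(P)=\ell+3,\qquad x_u(P')=\ell,\qquad y_u(a')\le\ell+1.
\end{equation}

Now suppose $\Chk(\Theta,p)$ has values $(\ell+3,\ell)$ at $v$. Dually,
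\[
\Big\lceil\frac{x_v(h)+y_v(R')}2\Big\rceil\ge\Big\lceil\frac{x_v(\mn a)+y_v(R)-3}2\Big\rceil\ge\ell+1,
\]
and so $y_v(R')=\ell$, $y_v(R)=\ell+3$, and $x_v(\mn a)\ge\ell+2$. Let $u$ be a successor that attains $y_v(R)$. There $(R,R')$ has values $(\ell+3,\ell)$, so~\eqref{eq:upper} applies. Since $T_u(\mn a)\ge\ell+2$ and $y_u(g)\le y_u(a')\le\ell+1$, we get $x_u(a)\ge\ell+2$. Thus $p$ holds at every successor of $u$, and $\Theta$ is tight at a successor that attains $x_u(P')$.
\end{proof}

A probe with values $(\ell+3,\ell)$ survives a check only if the first state of the pair has value at least $\ell+2$ and the second at most $\ell+1$. We therefore move each pair to the level of the probe by averaging it with another state.

A \emph{condition} is a pair $p=(a,a')$ together with a \emph{partner} state $z$ and a \emph{side}, which is low or high. Given an integer $\kappa$, the condition is \emph{ready} at $w$ if there is an integer $X$, its \emph{level}, with
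\[
T_w(a')\le X<T_w(a),\qquad T_w(z)=2\kappa-X,\qquad\text{and}\qquad X<\kappa\text{ iff the side is low.}
\]
For conditions $p_1,\dots,p_r$ with partners $z_1,\dots,z_r$, define
\[
\Theta_0=(\dn{g_3}{h_0},\dn{g_0}{h_3}),\qquad \Theta_j=\Chk(\Box\Theta_{j-1},q_j),\qquad \Conj(p_1,\dots,p_r)=\Half(\up{\Theta_r}{h}).
\]
Here $q_j=\up{\Box^{3j-3}p_j}{\mn^{3j-3}z_j}$ if $p_j$ is low, and $q_j=\up{\mn^{3j-3}z_j}{\Box^{3j-3}p_j}$ if it is high.

\begin{lem}\label{lem:and}
Let $A=\Conj(p_1,\dots,p_r)$.
\begin{enumerate}
\item If $A$ holds at $v$, then $p_1,\dots,p_r$ all hold at one $(3r+2)$-descendant of $v$.
\item Let $\kappa$ be a positive multiple of $4$. Suppose that at $w$ the states $g,h$ have values $0,2\kappa+1$, the pair $\Theta_0$ has values $(\kappa+2,\kappa-1)$, and all the conditions are ready. If a corridor of length $3r+2$ leads from $v$ to $w$, then $A$ has values $(3\kappa/4+1,3\kappa/4)$ at $v$.
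\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemmas~\ref{lem:gh} and~\ref{lem:pairs}(1), $\Theta_0$ is a probe, and hence so is each $\Theta_j$. Suppose $\Theta_j$ is tight at a vertex. By Lemma~\ref{lem:check}, at some $2$-descendant $\Box\Theta_{j-1}$ is tight and $q_j$ holds. By Lemma~\ref{lem:pairs}(1), that descendant has a successor at which $\Box^{3j-3}p_j$ holds, and $\Theta_{j-1}$ is tight there. By induction on $j$, this successor has a $(3j-3)$-descendant at which $p_1,\dots,p_{j-1}$ hold. By Lemma~\ref{lem:pairs}(2), $p_j$ holds there too.

If $A$ holds at $v$, then $\up{\Theta_r}{h}$ has margin at least $2$ at a successor $u$. Write $\Theta_r=(P,P')$. This margin is $\lceil(x_u(P)+y_u(h))/2\rceil-\lceil(x_u(P')+y_u(h))/2\rceil$, so $x_u(P)-x_u(P')\ge3$. Thus $\Theta_r$ is tight at a successor of $u$, and the claim follows.

(2) In a corridor, $\Box$ and $\mn$ copy values. By readiness and monotonicity, at distance $3j-2$ above $w$ the first state of $q_j$ has value at least $\kappa+1$ and the second at most $\kappa$. We have $\dn{\kappa-1}{t}=\kappa-1$ for $t\le\kappa$, and $\up{t}{\kappa+2}=\kappa+2$ for $t\ge\kappa+1$. By induction, $\Theta_j$ has values $(\kappa+2,\kappa-1)$ at distance $3j$ above $w$. The last two steps give $(3\kappa/2+2,3\kappa/2)$ and then $(3\kappa/4+1,3\kappa/4)$.
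\end{proof}

\subsection{Piecewise-linear maps}
A \emph{term} is built by the two gates from the variables $\lo,\hi,\xi_1,\bar\xi_1,\dots,\xi_n,\bar\xi_n$. A \emph{tuple} $I$ assigns numbers to the variables. For an integer tuple, $A(I)$ is the value of the term $A$. For a real tuple, $A[I]$ is its value when all roundings in the gates are omitted. The map $I\mapsto A[I]$ is $1$-Lipschitz in the maximum norm, and $|A(I)-A[I]|$ is at most half the depth of $A$.

Gates are monotone, so we use the standard device of carrying each number along with its negation. The \emph{dual} $\bar A$ of a term exchanges $\lo$ with $\hi$ and $\xi_j$ with $\bar\xi_j$, and turns $\dn{A}{B}$ into $\up{\bar B}{\bar A}$ and $\up{A}{B}$ into $\dn{\bar B}{\bar A}$. Then $\bar A(I)=-A(I')$, where $I'$ gives each variable the negated value of its dual. The same holds without rounding.

A real tuple \emph{encodes} $\omega\in\mathbb R^n$ with \emph{center} $m$ and \emph{radius} $\kappa$ if
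\[
\lo=m-\kappa,\quad \hi=m+\kappa,\quad \xi_j=m+t_j,\quad \bar\xi_j=m-t_j,\quad\text{where } |t_j|\le\kappa\text{ and }\omega_j=2t_j+\kappa.
\]
We write $t^+=\max\{t,0\}$.

\begin{lem}\label{lem:terms}
Let the coordinates of $F:\mathbb R^n\to\mathbb R^n$ be given by expressions in $\omega$ that use addition, negation, and $(\cdot)^+$. One can compute $d\ge2$ and terms $\Phi_1,\dots,\Phi_n$ with the following properties, where $\gamma=4^{-d}$.
\begin{enumerate}
\item If $I$ encodes $\omega$ with center $m$ and radius $\kappa$, then $\Phi_j[I]=m+\gamma F_j(\omega)$ and $\bar\Phi_j[I]=m-\gamma F_j(\omega)$. Moreover, $|\gamma F_j(\omega)|\le\kappa/16$.
\item For fixed $\lo$ and $\hi$, the maps $\Phi_j[\cdot]$ and $\bar\Phi_j[\cdot]$ are $\frac12$-Lipschitz in the other variables.
\item If $I$ is an integer tuple with $\hi=\lo+2$ and all entries in $[\lo-1,\hi+1]$, then $\Phi_j(I)=\lo$ and $\bar\Phi_j(I)=\hi$.
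\end{enumerate}
\end{lem}
\begin{proof}
Say that $A$ \emph{represents} $f(t,\kappa)$ if $A[I]=m+f(t,\kappa)$ for all encoding tuples $I$. Then $|f|\le\kappa$, and $\bar A$ represents $-f$. The terms $\xi_j$, $\hi$, and $\mu=\dn{\lo}{\hi}$ represent $t_j$, $\kappa$, and $0$. If $A$ and $B$ represent $f$ and $f'$, then
\[
A\oplus B=\dn{\dn{\lo}{A}}{\dn{B}{\hi}}\qquad\text{and}\qquad\dn{\mu}{\dn{\mu}{A}}
\]
represent $(f+f')/4$ and $f^+/4$. Indeed, in each gate of $A\oplus B$ the left argument is at most the right one. In particular, $A\oplus\mu$ represents $f/4$. By induction on expressions, $4^{-d}F_j(\omega)$ is represented by a term for all large $d$. Choose $d$ and terms $A_j$ that represent $4^{2-d}F_j(\omega)$, and let $\Phi_j=(A_j\oplus\mu)\oplus\mu$. This gives (1).

The term $A\oplus\mu$ depends on $A$ only through $\dn{\lo}{A}$, which without rounding is $\frac12$-Lipschitz in $A$. This gives (2).

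For (3), every term has value at most $\lo+3$, and $\dn{\mu}{\hi}$ has value $\lo+1$. So $A\oplus\mu$ has value $\lo+\lfloor(A(I)-\lo)^+/2\rfloor$, and applying this twice gives $\lo$. The claims on $\bar\Phi_j$ follow by duality.
\end{proof}

\section{Undecidability}
\subsection{Counter machines}
We reduce from the halting problem for two-counter machines that start with empty counters, which is $\Sigma^0_1$-complete~\cite{Min67}. We assume that no instruction leads to the initial location $\init$, and that the machine stays forever in the location $\halt\ne\init$ once it gets there. Simulating machines by piecewise-linear maps is a standard technique; see, e.g.,~\cite{KCG94}. We need a homogeneous version that can start itself.

We write a machine configuration as a vector in $\mathbb N^n$, with a $0/1$ coordinate for each location and a coordinate for each counter. Let $C_i$ be the configuration after $i$ steps. To define $F(\omega)$, start with
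\[
F_\init=\big(-\max_j\omega_j\big)^+,\qquad F_\halt=\omega_\halt^+,\qquad F_c=\omega_c^+\ \text{ for each counter }c,
\]
and with all other coordinates $0$. For an instruction ``$i$: increment $c$ and go to $j$'', add $\omega_i^+$ to $F_j$ and to $F_c$. For an instruction ``$i$: if $c>0$, decrement $c$ and go to $j$, else go to $j'$'', let $\nu=\min\{\omega_i^+,\omega_c^+\}$, add $\nu$ to $F_j$, subtract $\nu$ from $F_c$, and add $\omega_i^+-\nu$ to $F_{j'}$. For all $\lambda\ge0$,
\begin{equation}\label{eq:F}
F(\lambda C_i)=\lambda C_{i+1},\qquad F(-\lambda,\dots,-\lambda)=\lambda C_0,\qquad F_\init(\omega)>0\ \Rightarrow\ F(\omega)=F_\init(\omega)\,C_0.
\end{equation}
Minimum and maximum are expressible by addition, negation, and $(\cdot)^+$, so Lemma~\ref{lem:terms} provides $d$, $\gamma$, and terms $\Phi_j$. Let
\[
U_j=\dn{\dn{\lo}{\Phi_j}}{\lo},\qquad V_j=\dn{\bar\Phi_j}{\hi}.
\]
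Let $\Psi$ be the map on tuples that keeps $\lo$ and $\hi$ and replaces $\xi_j,\bar\xi_j$ by the values of $U_j,V_j$. By Lemma~\ref{lem:terms}(1),
\begin{equation}\label{eq:Psi}
\text{if $I$ encodes $\omega$, then $\Psi[I]$ encodes $\gamma F(\omega)$ with the same center and radius.}
\end{equation}
The outer gate of $U_j$ has no effect in~\eqref{eq:Psi}. It will serve to initialize the simulation.

\subsection{The transducer}
Let $D\ge3$ bound the depths of all $U_j$ and $V_j$. Fix $e$ with $2^e>2D$, so that $e\ge3$, and let
\[
J=e+2d,\qquad r=4n+3,\qquad k=J+e+D+3r+2.
\]
One step of the machine will take $k$ rounds of bidding. Since values are computed from the sinks upwards, the machine runs in the opposite direction to the play.

\smallskip\noindent\emph{Two copies of the data.}
For $c\in\{0,1\}$ we associate a state with each variable. We set $\lo^c=g_c$ and $\hi^c=h_{1-c}$, and take new states $\xi_j^c$ and $\bar\xi_j^c$. Let $A$ be a term of depth at most $l$. Pad each occurrence of a variable, by repeatedly replacing $\zeta$ with $\dn{\zeta}{\zeta}$, until all occurrences have depth exactly $l$. Then replace each variable $\zeta$ by $\zeta^c$. This gives a state $A^{c,l}$. We write $A^c$ for $A^{c,k}$ when $A$ is not a variable. The new states are defined by
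\[
\xi_j^c=U_j^c,\qquad \bar\xi_j^c=V_j^c.
\]
The \emph{$c$-tuple} at a vertex assigns to each variable $\zeta$ the value of $\zeta^c$. Padding does not change the value of a term, so induction on $l$ gives:
\begin{equation}\label{eq:eval}
\text{if all $l$-descendants of $v$ have the same $c$-tuple $I$, then }T_v(A^{c,l})=A(I).
\end{equation}
Moreover, each pair $(\zeta^1,\zeta^0)$ is $1$-bounded. For $\lo$ and $\hi$ this is Lemma~\ref{lem:gh}. For the other variables it follows from Lemma~\ref{lem:pairs}(1) by induction on the height, applied simultaneously to the two copies of all subterms of the padded $U_j$ and $V_j$.

\smallskip\noindent\emph{The conditions.}
For $\theta\in[0,2]$ that is a multiple of $2^{-e-J}$, repeated bisection gives a term $Z_\theta$ in $\lo$ and $\hi$, of depth at most $e+J+1\le k$, whose unrounded value is $(2-\theta)\kappa$ when $\lo=0$ and $\hi=2\kappa\ge0$. We define $r$ conditions.
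\begin{description}
\item[Uniformity] For each of the $2n+2$ variables $\zeta$, the pair $\Box^k(\zeta^1,\zeta^0)$. Its partner is $\mn^k\eta^0$, where $\eta$ is the dual of $\zeta$. It is low for $\lo$ and $\xi_j$, and high for $\hi$ and $\bar\xi_j$.
\item[Symmetry] For each $j$, the two pairs
\[
\big(\dn{\lo}{\hi}^1,\ \dn{\xi_j}{\bar\xi_j}^0\big)\qquad\text{and}\qquad\big(\up{\xi_j}{\bar\xi_j}^1,\ \dn{\lo}{\hi}^0\big).
\]
They are high, with partner $Z_1^0$.
\item[History] A pair $S$, defined next. It is low, with partner $Z_\rho^0$, where $\rho=2^{-e}+(\frac34-2^{-e})2^{-J}$.
\end{description}
Let $\mathcal L$ be the list of these conditions. For $0\le i<J$, let $l_i=k-e-J+i$ and define
\[
E_i=\Half^e\big(\Phi_\init^{0,l_i},\ \bar\Phi_\init^{0,l_i}\big),\qquad S_0=\Box^{k-J-3r-2}\Conj(\mathcal L),\qquad S_{i+1}=\up{E_i}{S_i},\qquad S=S_J.
\]
Intuitively, $S$ says that either the conditions held one machine step earlier, or the machine has just started. Finally, let
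\[
H=\Half^e\big(\Phi_\halt^{0,k-e},\ \bar\Phi_\halt^{0,k-e}\big),
\]
which we treat as a low condition with partner $Z^0_{2^{-e}}$, and let $W=\Conj(\mathcal L,H)$.

These definitions are cyclic, but they introduce finitely many states, each given by one gate applied to two states. So they define a transducer that is un-aware of ties and is computable from the machine. We show that $W$ holds at some vertex of some test iff the machine halts.

\subsection{From tests to computations}
\begin{lem}\label{lem:sound}
If $W$ holds at a vertex of a test, then the machine halts.
\end{lem}
\begin{proof}
Call a vertex \emph{good} if all pairs in $\mathcal L$ hold at it. Let $w$ be good.

By Lemma~\ref{lem:pairs}(2) and uniformity, the least value of $\zeta^1$ over the $k$-descendants of $w$ exceeds the largest value of $\zeta^0$. Since $(\zeta^1,\zeta^0)$ is $1$-bounded, all these descendants have the same $0$-tuple, which we denote by $I(w)$, and their $1$-tuple is $I(w)+1$. In particular, they agree on $g$, $h_1$, and $h$, where the last two differ by $1$. By the equations of these three states, their values are the same at $w$. Together with~\eqref{eq:eval}, this shows that the $0$-tuple at $w$ is $\Psi(I(w))$.

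Since $S$ holds at $w$, Lemma~\ref{lem:pairs}(1) shows that either $S_0$ holds at a $J$-descendant of $w$, or some $E_i$ holds at a $(J-i)$-descendant. In the first case, $w$ has a good $k$-descendant, by Lemmas~\ref{lem:pairs}(2) and~\ref{lem:and}(1). In the second case, by Lemma~\ref{lem:pairs}(3) and~\eqref{eq:eval},
\begin{equation}\label{eq:start}
\Phi_\init(I(w))-\bar\Phi_\init(I(w))\ge2^e.
\end{equation}

Now suppose $W$ holds somewhere. By Lemma~\ref{lem:and}(1), there is a good vertex at which $H$ holds. Starting from it, pass to a good $k$-descendant as long as~\eqref{eq:start} fails. Sinks are not good, so the height decreases and the process stops. Number the visited vertices $w_0,\dots,w_\tau$ from the bottom up, and let $I_i=I(w_i)$. Then $I_{i+1}=\Psi(I_i)$, and~\eqref{eq:start} holds for $I_0$. Since $H$ holds at $w_\tau$, the argument for~\eqref{eq:start} also gives
\begin{equation}\label{eq:halt}
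\Phi_\halt(I_\tau)-\bar\Phi_\halt(I_\tau)\ge2^e.
\end{equation}

It remains to remove the rounding. In $I_0$, the value of $g$ is $\lo$ and that of $h$ is $\hi+1$. So all entries of $I_0$, and all values of terms on it, lie in $[\lo,\hi+1]$. By~\eqref{eq:start}, $\kappa=(\hi-\lo)/2$ is positive. Let $m=\lo+\kappa$. The symmetry conditions at $w_0$ give
\[
\Big\lfloor\frac{\xi_j+\bar\xi_j}2\Big\rfloor\le\dn{\xi_j}{\bar\xi_j}\le\lfloor m\rfloor\le\up{\xi_j}{\bar\xi_j}\le\Big\lceil\frac{\xi_j+\bar\xi_j}2\Big\rceil,
\]
and hence $|\xi_j+\bar\xi_j-2m|\le2$. The numbers $t_j=\min\{\xi_j-m,\kappa\}$ therefore define a tuple $\tilde I_0$, within distance $3$ of $I_0$, that encodes some $\omega^0$ with center $m$ and radius $\kappa$.

Let $\tilde I_{i+1}=\Psi[\tilde I_i]$ and $\omega^{i+1}=\gamma F(\omega^i)$. By~\eqref{eq:Psi}, $\tilde I_i$ encodes $\omega^i$. By Lemma~\ref{lem:terms}(2),
\[
\|I_{i+1}-\tilde I_{i+1}\|_\infty\le\tfrac12\|I_i-\tilde I_i\|_\infty+\tfrac D2,
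\]
so all these distances are at most $D$. It follows that $\Phi_j(I_i)-\bar\Phi_j(I_i)$ is within $2D$ of $2\omega_j^{i+1}$. Since $2^e>2D$, inequalities~\eqref{eq:start} and~\eqref{eq:halt} give $\omega^1_\init>0$ and $\omega^{\tau+1}_\halt>0$. By~\eqref{eq:F}, $\omega^1$ is a positive multiple of $C_0$, so $\omega^{\tau+1}$ is a positive multiple of $C_\tau$. Thus $C_\tau$ is a halting configuration.
\end{proof}

\subsection{From computations to tests}
We first construct a vertex from which the simulation can start. A vertex is \emph{$(A,B)$-calibrated} if $g_i$ has value $A+i$ and $h_i$ has value $B-i$ there, for $0\le i\le3$. By the equations of these states, a vertex whose only successor is $(A,B)$-calibrated is also $(A,B)$-calibrated.

\begin{lem}\label{lem:reset}
For every integer $\kappa\ge1$, some test has a $(0,2\kappa+1)$-calibrated vertex whose $c$-tuple, for $c\in\{0,1\}$, is given by $\lo=\xi_j=c$ and $\hi=\bar\xi_j=2\kappa+c$.
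\end{lem}
\begin{proof}
Let $v_0$ be a sink with the integer $0$. Let $v_{K+1}$ have two successors: $v_K$, and a copy of $v_K$ shifted by $1$. By induction using~\eqref{eq:T}, at $v_K$ the value of $g_i$ is $\min\{i,K\}$ and the value of $h_i$ is $\max\{K-i,0\}$. So $v_K$ is $(0,K)$-calibrated for $K\ge3$.

Shift $v_3$ by $-2$, and let $u^-$ be the top of a corridor of length $k-1$ above it. Shift $v_{4\kappa-1}$ by $2$, and define $u^+$ in the same way. These vertices are $(-2,1)$-calibrated and $(2,4\kappa+1)$-calibrated, respectively. Let $w$ have the successors $u^-$ and $u^+$. By Lemma~\ref{lem:gh}, $x_w=T_{u^-}$ and $y_w=T_{u^+}$. Hence $g$ and $h$ have values $0$ and $2\kappa+1$ at $w$, and for $1\le i\le3$,
\[
T_w(g_i)=\up{i-3}{i+2}=i,\qquad T_w(h_i)=\dn{1-i}{4\kappa+2-i}=2\kappa+1-i.
\]

The $c$-tuple at the bottom of the corridor below $u^-$ has $\lo=c-2$, $\hi=c$, and all entries in $[-2,1]$. By Lemma~\ref{lem:terms}(3) and~\eqref{eq:eval}, the left arguments of the outer gates of $U_j^c$ and $V_j^c$ have values $c-2$ and $c$ at $u^-$. The right arguments have values $c+2$ and $4\kappa+c$ at $u^+$. So $\xi_j^c$ and $\bar\xi_j^c$ have values $c$ and $2\kappa+c$ at $w$.
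\end{proof}

\begin{lem}\label{lem:complete}
If the machine halts, then $W$ holds at some vertex of some test.
\end{lem}
\begin{proof}
Let $C_\tau$ be halting and let $\kappa=2^{k(\tau+3)}$. Let $w_0$ be the vertex of Lemma~\ref{lem:reset}. Place a long corridor above $w_0$, and let $w_i$ be its vertex at distance $ik$ from $w_0$. All vertices of the corridor are $(0,2\kappa+1)$-calibrated. In particular, $\Theta_0$ has values $(\kappa+2,\kappa-1)$ everywhere above $w_0$.

Let $I_i$ be the $0$-tuple at $w_i$. By~\eqref{eq:eval}, $I_{i+1}=\Psi(I_i)$, and the $1$-tuple at $w_i$ is $I_i+1$. For $i\le\tau+1$, the entries of $I_i$ are multiples of $\kappa/2^{ki}$, so terms of depth at most $k$ are evaluated on $I_i$ without rounding. By~\eqref{eq:F} and~\eqref{eq:Psi}, $I_i$ encodes $\omega^i$ with center and radius $\kappa$, where
\[
\omega^0=(-\kappa,\dots,-\kappa)\qquad\text{and}\qquad\omega^i=\gamma^i\kappa\,C_{i-1}\quad(i\ge1).
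\]

We show that all conditions in $\mathcal L$ are ready at $w_i$ for $1\le i\le\tau+1$. In $I_{i-1}$, the values of dual variables sum to $2\kappa$, and those of $\lo$ and $\xi_j$ are below $\kappa$. So the uniformity conditions are ready. The symmetry pairs have values $(\kappa+1,\kappa)$, so they are ready too.

Consider $S$. Each pair $E_l$, at distance $J-l$ below $w_i$, has the same values
\[
(\varepsilon,\varepsilon')=\big(2^{-e}(\kappa+\omega^i_\init),\ 2^{-e}(\kappa-\omega^i_\init)\big).
\]
Both are positive and at most $\kappa/4$. Let $(\beta,\beta')$ be the values of $\Conj(\mathcal L)$ at distance $3r+2$ above $w_{i-1}$. Its last two steps average with $h$ and then with $g$. So, whatever the values of $\Theta_r$ are, $\beta$ and $\beta'$ lie in $[\kappa/2,\kappa+1]$. Hence each of the $J$ gates that lead from $S_0$ to $S$ is an average rounded up, and the values of $S$ at $w_i$ are
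\[
\varepsilon+\big\lceil2^{-J}(\beta-\varepsilon)\big\rceil\qquad\text{and}\qquad\varepsilon'+\big\lceil2^{-J}(\beta'-\varepsilon')\big\rceil.
\]
Let $i=1$. Then $\omega^1_\init=\gamma\kappa$ and $2^{-e}\gamma=2^{-J}$. The first value is at least $\varepsilon=(2^{-e}+2^{-J})\kappa>\rho\kappa$. The second is at most $\varepsilon'+2^{-J}\kappa=2^{-e}\kappa\le\rho\kappa$. So $S$ is ready, with level $\rho\kappa$.

Let $i>1$. Then $\omega^i_\init=0$. By induction and Lemma~\ref{lem:and}(2), $(\beta,\beta')=(3\kappa/4+1,3\kappa/4)$. So $S$ has values $(\rho\kappa+1,\rho\kappa)$ and is ready.

Finally, at $w_{\tau+1}$ the pair $H$ has values $2^{-e}(\kappa\pm\omega^{\tau+1}_\halt)$, and $\omega^{\tau+1}_\halt>0$. So $H$ is ready there. By Lemma~\ref{lem:and}(2), $W$ holds at distance $3r+5$ above $w_{\tau+1}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Deciding whether a plain transducer admits determinacy is $\Pi^0_1$-complete, and in particular undecidable. This holds even for transducers in which only one state is aware of ties, and that state has no incoming transitions. The same is true if determinacy is required only of reachability, B\"uchi, parity, or M\"uller games.
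\end{thm}
\begin{proof}
By Theorem~\ref{thm:crit}, a failure of determinacy is witnessed by a test, which is a finite object that can be checked. So the problem is in $\Pi^0_1$. Each of the listed classes of games contains the acyclic reachability games, so they all define the same problem.

For hardness, take the transducer constructed from a machine, and write $W=(a,a')$. Add a state $s$ with
\[
\Gamma(s)=1,\qquad s^1=\dn{a}{a'},\qquad s^==\up{a}{a'},\qquad s^2=g.
\]
All other states are un-aware of ties, so the tie condition can fail only at $s$.

Suppose the machine does not halt. By Lemma~\ref{lem:sound}, $W$ never holds, so $x_v(a)\le x_v(a')\le y_v(a')$ at every vertex $v$. Then $T_v(s^1)$ and $T_v(s^=)$ are the lower and upper roundings of the same average, and the tie condition holds.

Suppose the machine halts. By Lemma~\ref{lem:complete}, $W$ holds at some vertex $u$. At a vertex $v$ whose only successor is $u$, we have $T_v(s^1)=T_u(a)>T_u(a')=T_v(s^=)$, and the tie condition fails.

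By Theorem~\ref{thm:crit}, the transducer admits determinacy iff the machine does not halt.
\end{proof}

In this transducer, the only effect of noticing a tie is that \PT, rather than \PO, is favored in the second round. So it is already undecidable whether being favored for one round can ever be a disadvantage. The transducers of~\cite{AAH21} may also read the vertex and the winning bid. Since they are free to ignore this information, the lower bound applies to them as well.

\section{Decidable Variants}
We first fix the number of coins.

\begin{prop}\label{prop:fixed}
Given a transducer and $N\in\mathbb N$, it is decidable whether all bidding games with this transducer, total budget $N$, and a Borel objective are determined.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:finite}, it suffices to consider acyclic reachability games. The \emph{profile} of a vertex records, for each budget and state, which player has a winning strategy, if any. There are finitely many profiles, and the profile of a non-sink is computable from the set of profiles of its successors. Close the two profiles of sinks under this operation, and check whether some profile has an entry with no winner.
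\end{proof}

\begin{cor}
There is no computable function $f$ such that every transducer with $n$ states that does not admit determinacy has a non-determined Borel game with total budget at most $f(n)$.
\end{cor}
\begin{proof}
Otherwise, Proposition~\ref{prop:fixed} would give an algorithm that contradicts Theorem~\ref{thm:main}.
\end{proof}

A \emph{generalized} bidding game~\cite{AHGKM26} may also have vertices that are owned by one player. The owner moves without a bidding, and the budgets and the transducer are unchanged. In a \emph{generalized test}, we set $T_v=x_v$ at vertices of \PO and $T_v=y_v$ at vertices of \PT. Lemma~\ref{lem:round} is immediate at such vertices, so Theorem~\ref{thm:crit} holds, with the same proof, for generalized games and tests.

\begin{thm}\label{thm:mixed}
It is decidable in polynomial space whether all generalized bidding games with a given transducer, any total budget, and a Borel objective are determined.
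\end{thm}
\begin{proof}
Let $\delta(s,s')\in\mathbb N\cup\{\infty\}$ be the supremum of $T_v(s)-T_v(s')$ over all vertices of generalized tests. The criterion of Theorem~\ref{thm:crit} can be read off $\delta$, so it suffices to compute $\delta$.

Write~\eqref{eq:T} as $T_v(s)=G_s(x_v(L),y_v(R))$, where $G_s$ is the gate of $s$, and let $L',R'$ be the corresponding states for $s'$. We claim that $\delta$ is the least solution over $\mathbb N\cup\{\infty\}$ of the following system, in which infinite arguments are interpreted as limits:
\begin{align*}
\delta(s,s')&\ge\big\lceil\big(\delta(L,L')+\delta(R,R')+\Gamma(s)-\Gamma(s')\big)/2\big\rceil,\\
\delta(s,s')&\ge-G_{s'}\big(-\delta(L,L'),-\delta(L,R')\big)&&\text{if }\Gamma(s)=1,\\
\delta(s,s')&\ge G_s\big(\delta(L,R'),\delta(R,R')\big)&&\text{if }\Gamma(s')=2.
\end{align*}

Every solution bounds all differences $T_v(s)-T_v(s')$, by induction on the height. Indeed, the bounds pass to $x_v$ and $y_v$, and $x_v\le y_v$. At a bidding vertex, use the second inequality if $\Gamma(s)=1$ and $T_v(s)=x_v(L)$. Use the third if $\Gamma(s')=2$ and $T_v(s')=y_v(R')$. Otherwise, $T_v(s)$ is at most the rounded average in its gate and $T_v(s')$ is at least the rounded average in its gate, so the first inequality applies.

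Conversely, $\delta$ is a solution. For the first inequality, take a vertex with two successors that witness $\delta(L,L')$ and $\delta(R,R')$, using arbitrarily large differences for infinite entries. Shift the second far above the first, by an amount of suitable parity. For the second inequality, shift witnesses for $\delta(L,L')$ and $\delta(L,R')$ so that $L$ has value $0$ in both. Take their minimum by a vertex of \PO, and make this vertex the only successor of a bidding vertex $v$. Then $T_v(s)\ge0$, and $-T_v(s')$ is at least the right-hand side. The third inequality is dual.

Next, we bound the largest finite entry $M$ of $\delta$. We claim that for each $0\le\Delta<M$, some entry lies in $[M-2\Delta-4,\,M-\Delta-1]$. Otherwise, decrease all entries in $[M-\Delta,M]$ by $1$. Each right-hand side is a minimum or maximum of entries and of rounded averages of two entries. Each finite one of these either decreases by $1$, or involves an entry below $M-2\Delta-4$ and is thus below $M-\Delta$. So we obtain a smaller solution, which is a contradiction. The intervals for $\Delta=2^{i+2}-4$, $i\ge0$, are disjoint, and hence $M<2^{|Q|^2+2}$.

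To compute $\delta$, start from $0$ and repeatedly raise an entry to a violated right-hand side, replacing entries that reach this bound by $\infty$. The entries never exceed those of $\delta$, and the process ends in a solution. It stores $|Q|^2$ numbers with $O(|Q|^2)$ bits each.
\end{proof}

\section{Discussion and Future Work}
We characterized the plain transducers that admit determinacy and proved that they cannot be recognized by an algorithm. Theorem~\ref{thm:mixed} explains the source of the difficulty. Turn-based vertices close the threshold vectors under minimum and maximum, and then it suffices to compare the states two at a time. Pure bidding graphs do not have this closure property, and a difference of one coin can certify a whole computation. Theorem~\ref{thm:mixed} also gives a decidable sufficient condition for determinacy, which covers Example~\ref{ex:comp} and all plain transducers that are un-aware of ties.

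Several questions remain. Our criterion does not cover mechanisms that read the bids, use randomness, or offer the players a choice. We do not know the least number of states for which a transducer can admit determinacy on pure graphs but not on generalized ones, nor the exact complexity of the two decidable variants. Finally, our proofs use the fact that Richman bidding preserves the total budget, and the corresponding questions are open when bids are paid to a bank.

\begin{thebibliography}{99}
\bibitem{AAH21} M.~Aghajohari, G.~Avni, and T.~A. Henzinger. Determinacy in discrete-bidding infinite-duration games. \emph{Logical Methods in Computer Science}, 17(1), article 10, 2021.

\bibitem{AHGKM26} A.~Asadi, T.~A. Henzinger, E.~Kafshdar Goharshady, P.~Kebis, and K.~Mallik. Generalized bidding games: Where bidding and stochastic games meet. arXiv:2606.29420, 2026.

\bibitem{AHC19} G.~Avni, T.~A. Henzinger, and V.~Chonev. Infinite-duration bidding games. \emph{Journal of the ACM}, 66(4), 2019.

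\bibitem{AM26} G.~Avni and F.~Murra. Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456, 2026.

\bibitem{AS25} G.~Avni and S.~Sadhukhan. Computing threshold budgets in discrete-bidding games. \emph{TheoretiCS}, 4, article 5, 2025.

\bibitem{AS25b} G.~Avni and S.~Sadhukhan. Mean-payoff and energy discrete-bidding games. arXiv:2509.00506, 2025.

\bibitem{BBR21} B.~Bordais, P.~Bouyer, and S.~Le~Roux. From local to global determinacy in concurrent graph games. In \emph{Proc.\ FSTTCS}, 2021. arXiv:2107.04081.

\bibitem{DP10} M.~Develin and S.~Payne. Discrete bidding games. \emph{Electronic Journal of Combinatorics}, 17(1):R85, 2010.

\bibitem{KCG94} P.~Koiran, M.~Cosnard, and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoretical Computer Science}, 132:113--128, 1994.

\bibitem{LLPSU99} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman. Combinatorial games under auction play. \emph{Games and Economic Behavior}, 27(2):229--264, 1999.

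\bibitem{LLPU96} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman. Richman games. In \emph{Games of No Chance}, pages 439--449, 1996.

\bibitem{Mar75} D.~A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102(2):363--371, 1975.

\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{PR89} A.~Pnueli and R.~Rosner. On the synthesis of a reactive module. In \emph{Proc.\ POPL}, pages 179--190, 1989.
\end{thebibliography}

\end{document}
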